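\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[a4paper,total={6.5in,9in}]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{F^s_{p,q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Spline Systems with Arbitrary Knots]{Orthogonal Spline Systems with Arbitrary Knots as Unconditional Bases in Sobolev Spaces}
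\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the exact range of Sobolev and Triebel-Lizorkin spaces $\F(\RR)$, $1<p,q<\infty$, in which an orthonormal spline system of any degree, with arbitrarily placed knots, is an unconditional basis. Two exponents of the knots govern the answer. The one paired with $p$ is a worst case over all dyadic intervals, while the one paired with $q$ disregards Carleson families of intervals. For equally spaced knots we recover the theorems of Triebel, Seeger-Ullrich and Srivastava.
\end{abstract}
\maketitle

\section{Introduction}
An orthonormal spline system is an unconditional basis of $L^p$, $1<p<\infty$, no matter how its knots are placed (see \cite{Pa}). In the Sobolev spaces $L^s_p=F^s_{p,2}$, the precise range of unconditionality is known for equally spaced dyadic knots. This article removes that hypothesis: given the knots, we find all spaces $\F$, $1<p,q<\infty$, in which the system is an unconditional basis.

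Fix an integer $n\ge0$. A \emph{knot filtration} is a sequence $\ZZ=\Delta_0\subset\Delta_1\subset\cdots$ of locally finite subsets of $\RR$ with dense union. The components of $\RR\setminus\Delta_j$ are its \emph{gaps}. Let $V_j$ consist of the $C^{n-1}$ functions which are polynomials of degree at most $n$ on each gap of $\Delta_j$, with no continuity required if $n=0$. Let $P_j$ be the orthogonal projection onto $V_j\cap L^2$, and put $D_j=P_j-P_{j-1}$, where $P_{-1}=0$. We write $\cD$ for the half-open dyadic intervals of length at most $1$.

A \emph{spline wavelet system} is a real orthonormal basis $\{f_m\}$ of $L^2(\RR)$ for which there are indices $j(m)\ge0$, intervals $Q_m\in\cD$ and functions $b_m\in C^{n+1}$ such that:
\begin{enumerate}[label=(\Alph*)]
\item $f_m=D_{j(m)}b_m$.
\item $|b_m^{(i)}(x)|\le C|Q_m|^{-1/2-i}(1+\dist(x,Q_m)/|Q_m|)^{-n-2}$ for $0\le i\le n+1$.
\item $\int x^ib_m(x)\,dx=0$ for $0\le i\le n$, if $|Q_m|<1$.
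\end{enumerate}
These conditions give each $f_m$ a position and a scale. They hold automatically (Lemma \ref{lem systems}) for the Battle-Lemari\'e systems, and for the system obtained by inserting \emph{any} dense sequence of distinct knots one at a time and orthonormalizing. For $n=0$ and $n=1$ the latter are the general Haar and Franklin systems on the line.

When $\Delta_j=2^{-j}\ZZ$, Triebel \cite{Tr2} proved unconditionality for
\begin{equation}\label{classical}
-n-\min\{1/p',1/q'\}<s<n+\min\{1/p,1/q\}.
\end{equation}
Seeger and Ullrich \cite{SU} showed that \eqref{classical} is necessary for $n=0$ (see also \cite{GSU}), and Srivastava \cite[Theorem 1.1]{Sr} did so for every $n$. For arbitrary knots on an interval, the $L^p$ theorem is due to Gevorkyan and Kamont \cite{GK2} for $n=1$ and to Passenbrunner \cite{Pa} in general. The knots which give an unconditional basis of the Hardy space $H^1$ were found in \cite{GKKP}, and general Franklin systems in H\"older spaces were studied in \cite{GK1}. We know of no earlier characterization in $\F$ for general knots, even for $n=0$ and $p=q=2$.

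To state ours, let $Q^*$ be the open concentric triple of $Q\in\cD$, and let $\cD_l(Q)$ be the set of its dyadic subintervals of length $2^{-l}|Q|$. Put $\osc(g,Q)=\inf_\pi\av_{Q^*}|g-\pi|$, where $\av$ denotes the average and $\pi$ runs over the polynomials of degree at most $n$. We call $Q$ \emph{$j$-full} if $Q^*$ contains at least $n+1$ points of $\Delta_j$, and set
\[
E_j(g,Q)=\av_{Q^*}|g|\ \text{ if $Q$ is $j$-full},\qquad E_j(g,Q)=\osc(g,Q)\ \text{ otherwise}.
\]
Let $\cH_j(Q)$ be the space of those $g\in V_j|_{Q^*}$ which are orthogonal to all members of $V_j$ with compact support in $Q^*$. It has dimension at most $2n+2$ and depends only on the knots in $Q^*$. For dyadic $R\subset Q$ and $1\le r<\infty$, define
\begin{gather*}
\omega_j(Q,R)=\sup\{E_j(g,R):g\in\cH_j(Q),\ E_j(g,Q)\le1\},\qquad\omega=\sup_j\omega_j,\\
[\omega]_{Q,l,r}=\Big(2^{-l}\sum_{R\in\cD_l(Q)}\omega(Q,R)^r\Big)^{1/r}.
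\end{gather*}
A family $\cS\subset\cD$ is \emph{Carleson} if $\sum_{Q\in\cS,\,Q\subset Q_0}|Q|\le C|Q_0|$ for all $Q_0\in\cD$. By $\esssup_QX(Q)$ we mean the infimum of the $t$ for which $\{Q:X(Q)>t\}$ is Carleson. Our two exponents are
\begin{equation}\label{exponents}
\sigma(r)=-\lim_{l\to\infty}\frac1l\log_2\sup_Q\,[\omega]_{Q,l,r},\qquad
\sigma_e(r)=-\lim_{l\to\infty}\frac1l\log_2\esssup_Q\,[\omega]_{Q,l,r}.
\end{equation}
They determine the range completely.

\begin{thm}\label{main}
Let $1<p,q<\infty$ and $s\in\RR$. A spline wavelet system on an arbitrary knot filtration is an unconditional basis in $\F$ if and only if $(s,q)=(0,2)$ or
\[
-\min\{\sigma(p'),\sigma_e(q')\}<s<\min\{\sigma(p),\sigma_e(q)\}.
\]
\end{thm}

The exponents are tied to the geometry of the knots. Let $Z(Q,l)$ count the $R\in\cD_l(Q)$ which contain an endpoint of a gap, of any $\Delta_j$, of length at least $2|Q|$. This quantity is submultiplicative, and it yields two dimensions of Assouad type,
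\[
d=\lim_{l\to\infty}\frac1l\log_2\sup_QZ(Q,l),\qquad d_e=\lim_{l\to\infty}\frac1l\log_2\esssup_QZ(Q,l).
\]

\begin{thm}\label{values}
Let $1\le r<\infty$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item We have $0\le\sigma(r)\le\sigma_e(r)\le n+1/r$. There is $\gamma=\gamma(n)>1$ such that $\sigma(r)=n+1/r$ if $|I|\le C\gamma^k|I'|$ whenever $I,I'$ are gaps of the same $\Delta_j$ lying $k$ steps apart.
\item If $n=0$, then $\sigma(r)=(1-d)/r$ and $\sigma_e(r)=(1-d_e)/r$.
\item For every $n$, $\sigma(r)>0$ if and only if $d<1$. If $d>0$ then $\sigma(r)\le(1-d)/r$, and if $d_e>0$ then $\sigma_e(r)\le(1-d_e)/r$.
\end{enumerate}
\end{thm}

\begin{rem}
By (i), Theorem \ref{main} contains the main theorem of \cite{Sr}, and \eqref{classical} remains the exact range for mildly graded meshes of the kind used in \cite{CT}. By (iii), the $L^p$ theorem extends to some other space of our scale precisely when $d<1$, whatever the degree. The two exponents can differ: Section \ref{sec values} gives a general Haar system whose range is
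\[
-\min\{1/(2p'),1/q'\}<s<\min\{1/(2p),1/q\}.
\]
For $n\ge1$ and general knots we have no closed formula like (ii).
\end{rem}

In \cite{SU} and \cite{Sr}, the restriction involving $q$ comes from random sums over many scales, an idea going back to \cite{CS}. Without self-similarity, a bad configuration of knots can be repeated in this way only if its occurrences form a non-Carleson family. This is the origin of $\sigma_e$. Discarding Carleson families is a device of David and Semmes \cite{DS}, and the irrelevance of $q$ on such families is familiar from Frazier and Jawerth \cite{FJ}. The endpoints are excluded by a self-improvement argument, applied first to each $\omega_j$ and then to their supremum. The one deep estimate on splines that we need for $s\ne0$ is the Gram matrix bound of Passenbrunner and Shadrin \cite{PS}, which rests on \cite{Sh}.

\subsection*{Notation}
Constants in $\lesssim$ and $\approx$ may depend on $n,p,q,r,s$ and the system. The open concentric dilates of $Q$ are $\lambda Q$, and $\hat Q$ is its parent, with $\hat Q=Q$ if $|Q|=1$. Members of $\cD_l(Q)$ have \emph{depth} $l$ in $Q$. We use $[\,\cdot\,]_{Q,l,r}$ for other nonnegative functions of $R$ as well. The Hardy-Littlewood maximal operator is $M$, and $\EE$ is the mean over independent random signs. As usual, the coefficient functionals of the basis are $f\mapsto\ip f{f_m}$.

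\subsection*{Plan of the paper}
Sections \ref{sec background} and \ref{sec splines} collect facts on function spaces and splines. Section \ref{sec kernels} treats submultiplicative kernels on sequence spaces. For $s>0$, sufficiency is proved in Section \ref{sec upper}, and necessity in Section \ref{sec lower} by means of the test functions of Section \ref{sec test}. The case $s<0$ follows, because $\F$ is reflexive with dual $F^{-s}_{p',q'}$. Section \ref{sec zero} settles $s=0$, and Section \ref{sec values} proves Theorem \ref{values}.

\section{Background on Oscillations and Carleson Families}\label{sec background}
In Sections \ref{sec background}--\ref{sec test} we assume $0<s<n+1$. For a sequence indexed by $\cD$ put
\[
\|a\|=\Big\|\Big(\sum_Q|Q|^{-sq}|a_Q|^q\one_Q\Big)^{1/q}\Big\|_p.
\]
Let $\alpha_Q(f)=\osc(f,Q)$ if $|Q|<1$, and $\alpha_Q(f)=\int|f(x)|(1+\dist(x,Q))^{-2}dx$ if $|Q|=1$. In dyadic form, the characterization of $\F$ by oscillations \cite[Theorem 3.5.1]{Tr1} states that
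\begin{equation}\label{osc}
\|f\|_{\F}\approx\|(\alpha_Q(f))_Q\|,\qquad f\in L^p.
\end{equation}

Given $R\in\cD$, let $R_0\supset\dots\supset R_k=R$ be its ancestors, with $|R_0|=1$. Put $u_0=f$, and $u_i=(f-\pi_i)\one_{R_i^*}$ for $i\ge1$, where $\pi_i$ attains $\osc(f,R_i)$. Then
\begin{equation}\label{telescope}
f=u_k+\sum_{i=1}^kv_i,\qquad v_i=u_{i-1}-u_i.
\end{equation}
On $R_i^*$ the function $v_i$ is a polynomial of size $O(\alpha_{R_{i-1}}(f))$. For $i\ge2$ it vanishes off $R_{i-1}^*$ and $\|v_i\|_1\lesssim|R_i|\alpha_{R_{i-1}}(f)$, while $\alpha_{R_0}(v_1)\lesssim\alpha_{R_0}(f)$.

\begin{lem}\label{lem molecules}
{\upshape(i)} We have $|Q_m|^{-1/2}|\ip f{b_m}|\lesssim\sum_{Q\supset Q_m}(|Q_m|/|Q|)^{n+1}\alpha_Q(f)$. The map $a\mapsto(\sum_{Q\supset R}(|R|/|Q|)^{n+1}a_Q)_R$ is bounded for $\|\cdot\|$.

{\upshape(ii)} Let $I_m\in\cD$ and $|\phi_m^{(i)}|\le|I_m|^{-i}(1+\dist(\cdot,I_m)/|I_m|)^{-2}$ for $i\le n+1$. For $c_m\ge0$,
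\[
\Big\|\Big(\sum_mc_m\alpha_R(\phi_m)\Big)_R\Big\|\lesssim\Big\|\Big(\sum_{I_m=Q}c_m\Big)_Q\Big\|.
\]
\end{lem}
\begin{proof}
(i) Use \eqref{telescope} with $R=Q_m$. By (C) we may subtract from $v_i$ the polynomial it equals on $R_i^*$, and (B) bounds the remaining integral off $R_i^*$. The second claim is a geometric series, as $s<n+1$.

(ii) Let $A_k=\sum_{|I_m|=2^{-k}}c_m\one_{I_m}$. Then $\sum_{|I_m|=2^{-k}}c_m|\phi_m^{(i)}|\lesssim2^{ki}MA_k$. By Taylor's formula, these terms contribute at most $C\min\{1,(2^k|R|)^{n+1}\}\inf_RMMA_k$ at $R$. Sum in $k$, using $0<s<n+1$, and apply the Fefferman-Stein inequality.
\end{proof}

Let $B_L(Q)$ be the set of $Q'\in\cD$ with $2^{-L}\le|Q'|/|Q|\le2^L$ and $\dist(Q,Q')\le L\max\{|Q|,|Q'|\}$. A family is \emph{$L$-separated} if these sets are disjoint for its members. Since $\#B_L(Q)\le C_L$ and the relation is symmetric, every family is a finite union of $L$-separated ones. Finite unions of Carleson families are Carleson. If $\cS$ is Carleson with constant $\Lambda$, then $\bigcup_{Q\in\cS}B_L(Q)$ is Carleson, and for $c_Q\ge0$ and integers $i\ge1$,
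\begin{equation}\label{carleson}
\sum_{Q\in\cS}|Q|c_Q\le\Lambda\int\sup_Qc_Q\one_Q,\qquad
\int\Big(\sum_{Q\in\cS,\,Q\subset Q_0}\one_Q\Big)^i\le i!\,\Lambda^i|Q_0|.
\end{equation}
The first inequality follows by considering level sets, and the second by expanding the power.

\section{Properties of the Spline Projections}\label{sec splines}
We use standard facts on B-splines from \cite[Chapter 5]{DL}. A bounded open interval $W$ is cut by $\Delta_j$ into pieces. The space $V_j|_W$ has a basis of B-splines $N_i\ge0$ with $\sum N_i=1$, the endpoints of $W$ being knots of multiplicity $n+1$. With constants depending only on $n$,
\begin{equation}\label{stable}
\Big\|\sum c_iN_i\Big\|_{L^u(W)}\approx\big\|(c_i|\supp N_i|^{1/u})\big\|_{\ell^u},\qquad1\le u\le\infty.
\end{equation}
The same holds for the B-splines on $\RR$. On the leftmost piece of $W$ only the first $n+1$ B-splines are nonzero, and they form a basis of the polynomials there. The last $n+1$ play the same role on the rightmost piece. All others have compact support in $W$ and belong to $V_j$.

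By \cite{PS} (Theorem 1.2 and the proof of Lemma 2.1), the inverse of the Gram matrix of the $N_i$ satisfies
\begin{equation}\label{gram}
|a_{ik}|\le C\theta^{|i-k|}\,|\mathrm{conv}(\supp N_i\cup\supp N_k)|^{-1},
\end{equation}
where $C$ and $\theta\in(0,1)$ depend only on $n$. As $W\uparrow\RR$, the projections onto $V_j|_W$ converge strongly to $P_j$. This follows from \eqref{stable}, since $f-P_jf$ is orthogonal to all but the first and last $n+1$ B-splines. Gaps have length at most $1$, so \eqref{gram} gives, for the kernel $K_j$ of $P_j$ and some $\delta>0$,
\begin{equation}\label{kernel}
|P_jf|\lesssim Mf,\qquad\sup_{j,x}\int|K_j(x,y)|e^{\delta|x-y|}dy<\infty.
\end{equation}
In particular the $P_j$ are uniformly bounded on $L^1$, and $\alpha_Q(P_jf)\lesssim\alpha_Q(f)$ if $|Q|=1$. They also act on functions of polynomial growth, and reproduce such functions in $V_j$.

If $Q$ is not $j$-full, then $\cH_j(Q)=V_j|_{Q^*}$ and no subinterval is $j$-full. We may then subtract a polynomial from $g$. So in all cases $\omega_j(Q,R)$ can be computed under the normalization $\av_{Q^*}|g|\le1$.

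\begin{lem}\label{lem decay}
Fix $j$ and $Q$. Let $\nu(x)$ be the smaller of the numbers of knots in $Q^*$ on the two sides of $x$, and define $\nu(R)$ likewise using the two sides of $R^*$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $g\in\cH_j(Q)$ and $x\in\frac52Q$, then $|g(x)|\lesssim\theta^{\nu(x)}\av_{Q^*}|g|$.
\item We have $\omega_j(Q,R)\lesssim\theta^{\nu(R)}$, and $\omega_j(Q,R)=0$ if $R^*$ contains no knot. Hence $[\omega_j]_{Q,l,r}\lesssim2^{-l/r}$.
\item If $Q^*$ contains at most $\mu\le n$ knots, then $[\omega_j]_{Q,l,r}\lesssim2^{-l(n+1-\mu+1/r)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $W=Q^*$. In $g=\sum_{i,k}\ip g{N_i}a_{ik}N_k$ only those $N_i$ occur whose supports reach an endpoint of $W$. Thus \eqref{gram} gives (i), and the pointwise claims in (ii) follow. Each value of $\nu(R)$ is taken by $O(1)$ intervals $R\in\cD_l(Q)$ with a knot in $R^*$, which completes (ii).

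In (iii) we may assume $\mu\ge1$. Let $\av_{Q^*}|g|\le1$, and choose $2Q\subset W\subset\frac52Q$ with endpoints at distance $\gtrsim|Q|$ from the knots. The B-spline coefficients of $g$ on $W$ are $O(1)$. A B-spline on $W$ of degree at least $\mu-1$ has an endpoint of $W$ among its knots, so its support has length $\gtrsim|Q|$. The differentiation formula therefore gives $|g^{(n+1-\mu)}|\lesssim|Q|^{-(n+1-\mu)}$ on $W$. Now apply Taylor's formula on the $O(1)$ intervals $R^*$ that contain a knot.
\end{proof}

Restriction maps $\cH_j(Q)$ into $\cH_j(Q')$ for $Q'\subset Q$. Hence both $\kappa=\omega_j$ and $\kappa=\omega$ satisfy
\begin{equation}\label{submult}
0\le\kappa\le C,\qquad\kappa(Q,R)\le\kappa(Q,Q')\kappa(Q',R)\quad(R\subset Q'\subset Q).
\end{equation}
For any such kernel,
\begin{equation}\label{submult2}
[\kappa]_{Q,k+l,r}\le[\kappa]_{Q,k,r}\max_{Q'\in\cD_k(Q)}[\kappa]_{Q',l,r}.
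\end{equation}
By Fekete's lemma the limits in \eqref{exponents} exist. Boundedness of $\omega$ gives $0\le\sigma(r)\le\sigma(1)\le r\sigma(r)$.

\begin{lem}\label{lem systems}
{\upshape(i)} In a spline wavelet system, $\#\{m:Q_m=Q\}$ is bounded.

{\upshape(ii)} Let $\Psi,\psi$ be exponentially decaying splines of degree $n$ with knots in $\frac12\ZZ$. If the $\Psi(\cdot-k)$ and $2^{j/2}\psi(2^j\cdot-k)$, $j\ge0$, $k\in\ZZ$, form an orthonormal basis, then it is a spline wavelet system for $\Delta_j=2^{-j}\ZZ$.

{\upshape(iii)} Suppose each $\Delta_j\setminus\Delta_{j-1}$ is a single point. The translates of the Battle-Lemari\'e scaling function, together with a unit vector in the range of each $D_j$, $j\ge1$, form a spline wavelet system.
\end{lem}
\begin{proof}
(i) By (A), $\ip{f_m}{b_m}=1$. By (B), the $b_m$ with $Q_m=Q$ are covered by $O(1)$ balls of radius $1/2$ in $L^2$. Apply Bessel's inequality to their centres.

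(ii) If a shift-invariant space has $k$ generators, any $k$ of its members with orthonormal shifts generate it. So $\Psi,\psi$ generate $V_1\cap L^2$, and then the $\psi(2\cdot-k)$ span the range of $D_2$. By scaling, the shifts of $\psi$ span the range of $D_1$, and so those of $\Psi$ span that of $D_0$. The series $\sum_k|\hat\psi(\xi+k)|^2=1$ converges locally uniformly, and $\hat\psi(0)=0$. Hence $\Phi=\sum_k(\chi|\hat\psi|^2)(\cdot+k)$ is smooth and positive for a suitable even $\chi\in C_c^\infty(\RR\setminus\{0\})$. The Schwartz function defined by $\hat b=\chi\hat\psi/\Phi$ has vanishing moments and satisfies $\ip b{\psi(\cdot-k)}=\delta_{0k}$. Thus $D_1b=\psi$, and we translate and dilate $b$. For $\Psi$ do the same with $\chi\in C_c^\infty(\RR)$.

(iii) Let $f$ be a unit vector in the range of $D_j$, $j\ge1$. All but $n+2$ of the B-splines of $V_j$ lie in $V_{j-1}$. By \eqref{stable}, one of the remaining ones satisfies $|\ip fN|\gtrsim\|N\|_2$. B-splines rescaled to have support $[0,1]$ have uniformly bounded variation, so they form a precompact set in $L^2$. They can therefore be approximated, to any fixed accuracy, from a finite set of $C_c^\infty$ functions with $n+1$ vanishing moments. Rescaling one of these gives a function $b$ satisfying (B) and (C) with $|\ip fb|\gtrsim1$. Then $f=D_j(b/\ip fb)$.
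\end{proof}

\section{Boundedness of Submultiplicative Kernels}\label{sec kernels}
From now on we treat two settings at once.
\begin{itemize}
\item In the \emph{first setting} $r=p$, and ``almost every $Q$'' means every $Q\in\cD$.
\item In the \emph{second setting} $r=q$, and it means every $Q$ outside a Carleson family.
\end{itemize}
We omit $r$ from the brackets and put $t=\max\{p,q\}$. A countable family $\{\kappa_j\}$ satisfying \eqref{submult} uniformly is said to \emph{decay} if there are $C$ and $s'>s$ such that, for each $l$,
\[
\sup_j\,[\kappa_j]_{Q,l}\le C2^{-ls'}\quad\text{for almost every }Q.
\]
By \eqref{submult2}, it is equivalent that $\sup_j2^{ls}[\kappa_j]_{Q,l}\le1/2$ for one $l\ge1$ and almost every $Q$. The single kernel $\omega$ decays in the first setting exactly when $s<\sigma(p)$, and in the second exactly when $s<\sigma_e(q)$.

\begin{prop}\label{prop positive}
If $\{\kappa_j\}$ decays in both settings, then for all $\beta_{Q,j}\ge0$,
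\[
\Big\|\Big(\sum_{Q\supset R}\sum_j\beta_{Q,j}\kappa_j(Q,R)\Big)_R\Big\|\lesssim\Big\|\Big(\sum_j\beta_{Q,j}\Big)_Q\Big\|.
\]
\end{prop}
\begin{proof}
Let $u=q$ if $p\le q$, and let $u>p$ if $p>q$. For $c_Q\ge0$ and functions $w_Q\ge0$ supported in $Q$, we first show that
\begin{equation}\label{replace}
\Big\|\Big(\sum c_Q^qw_Q^q\Big)^{1/q}\Big\|_p\lesssim\sup_Q(\av_Qw_Q^u)^{1/u}\,\Big\|\Big(\sum c_Q^q\one_Q\Big)^{1/q}\Big\|_p.
\end{equation}
Normalize the supremum to be $1$, and call the two sums $G$ and $F$. The case $p=q$ is immediate. If $p>q$, H\"older's inequality gives $\int Gh\le\int F\,(Mh^v)^{1/v}$ for $h\ge0$, with $v=(u/q)'<(p/q)'$, and we conclude by duality. If $p<q$ we use the stopping argument of \cite{Bu}. Off $\{F>\lambda\}$, only those $Q$ with $\sum_{Q'\supset Q}c_{Q'}^q\le\lambda$ contribute to $G$. Hence
\[
|\{G>\lambda\}|\le|\{F>\lambda\}|+\lambda^{-1}\int\min\{F,\lambda\},
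\]
and integration against $\lambda^{p/q-1}d\lambda$ gives \eqref{replace}.

By convexity it suffices to treat the case where, for each $Q$, only one $\beta_{Q,j(Q)}=a_Q$ is nonzero. Let $T_ka$ be the contribution of the pairs with $R\in\cD_k(Q)$. If $p\ge q$, boundedness of the kernels gives $[\kappa_j]_{Q,k,u}\lesssim2^{-ks'p/u}$. For $u$ close to $p$, \eqref{replace} shows that $\|T_ka\|/\|a\|$ decreases geometrically.

Let $p<q$. Fix $l$ and a Carleson family $\cS$ such that, for all $j$, we have $2^{ls}[\kappa_j]_{Q,l,p}\le1/2$ for every $Q$ and $2^{ls}[\kappa_j]_{Q,l,q}\le1/2$ for $Q\notin\cS$. By \eqref{submult} it is enough to sum the norms $\|T_{il}a\|$. Join $Q$ to $R$ by a chain $Q=Q_0\supset\dots\supset Q_i=R$ with steps of depth $l$. Split $T_{il}a$ according to the first $h<i$ with $Q_h\in\cS$, taking $h=i$ if there is none.

For fixed $h$, put $a'_{Q_h}=a_Q\kappa_{j(Q)}(Q,Q_h)$ if $Q_0,\dots,Q_{h-1}\notin\cS$, and $a'_{Q_h}=0$ otherwise. By \eqref{submult} and \eqref{replace}, $\|a'\|\lesssim2^{-h}\|a\|$. This handles $h=i$. If $h<i$, the corresponding part $\lambda$ of $T_{il}a$ satisfies
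\[
\|\lambda\|^p\le\sum_R|R|^{1-sp}\lambda_R^p\le2^{-(i-h)p}\sum_{Q'\in\cS}|Q'|^{1-sp}(a'_{Q'})^p\lesssim2^{-(i-h)p}\|a'\|^p,
\]
by $p<q$, \eqref{submult} and \eqref{carleson}. Thus $\|T_{il}a\|\lesssim(i+1)2^{-i}\|a\|$.
\end{proof}

The next two lemmas go in the converse direction.

\begin{lem}\label{lem stack}
For each $Q$, let $\mathcal C_Q$ be a set of nonnegative functions $\tau$ of the dyadic intervals $R\subset Q$. Suppose that for every $l$ there is $L\ge l$ with the following property. Given a finite $L$-separated family $\cG$ and $\tau_Q\in\mathcal C_Q$, let $\lambda_R=|Q|^s\tau_Q(R)$ if $R$ has depth at most $l$ in $Q\in\cG$, and $\lambda_R=0$ otherwise. Then
\[
\|\lambda\|\le C\Big\|\Big(\sum_{Q\in\cG}\one_Q\Big)^{1/q}\Big\|_p,
\]
with $C$ independent of $l$. In either setting there is then a constant $C'$ such that, for each $l$, almost every $Q$ and all $\tau\in\mathcal C_Q$,
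\begin{equation}\label{testing}
\sum_{k=0}^l\big(2^{ks}[\tau]_{Q,k}\big)^t\le C'.
\end{equation}
\end{lem}
\begin{proof}
Put $w_Q=\sum_{k\le l}2^{ksq}\sum_{R\in\cD_k(Q)}\tau_Q(R)^q\one_R$, so that $\|\lambda\|=\|(\sum_{\cG}w_Q)^{1/q}\|_p$. In the first setting, take $\cG=\{Q\}$ and use $L^p(\ell^q)\subset\ell^t(L^p)$.

In the second setting, suppose that the intervals admitting a $\tau_Q$ with $\av_Qw_Q>K$ form a non-Carleson family. Since $t\ge q$, it suffices to show $K\lesssim C^q$. There is a finite $L$-separated subfamily whose Carleson constant $\Lambda$ exceeds $2^l$. Let $\cG$ be its part inside an interval $Q_0$ at which this constant is attained. Put $v_Q=w_Q/\av_Qw_Q\le2^l$, $F=\sum_{\cG}\one_Q$ and $G=\sum_{\cG}v_Q$. Both $F$ and $G$ have average $\Lambda$ on $Q_0$. By separation, the functions $v_Q-\one_Q$ are orthogonal, so $\av_{Q_0}(G-F)^2\le2^l\Lambda$. With \eqref{carleson} this gives $\av_{Q_0}G^2\le9\Lambda^2$. By the Paley-Zygmund inequality, $G\ge\Lambda/2$ on a set of measure at least $|Q_0|/36$. Therefore
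\[
(K\Lambda)^{1/q}|Q_0|^{1/p}\lesssim\|\lambda\|\le C\|F^{1/q}\|_p\lesssim C\Lambda^{1/q}|Q_0|^{1/p}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem improve}
Let $\{\kappa_j\}$ satisfy \eqref{submult}. If \eqref{testing} holds for each $l$, almost every $Q$ and all $\tau=\kappa_j(Q,\cdot)$, then $\{\kappa_j\}$ decays.
\end{lem}
\begin{proof}
For almost every $Q$, \eqref{testing} holds on all subintervals of depth at most $l$. Given $j$, some $k\le l$ has $2^{ks}[\kappa_j]_{Q,k}\le(C'/l)^{1/t}$. By \eqref{submult2}, $2^{ls}[\kappa_j]_{Q,l}\le(C'^2/l)^{1/t}$, which is at most $1/2$ for large $l$.
\end{proof}

\section{Upper Bounds for Positive Smoothness}\label{sec upper}
Write $e_j(f,R)=E_j(f-P_jf,R)$. This is a seminorm in $f$, and $\alpha_R(P_jf)\lesssim\alpha_R(f)+e_j(f,R)$. In \eqref{telescope}, the function $v_i-P_jv_i$ restricts to a member of $\cH_j(R_i)$. By \eqref{kernel}, its mean modulus on $R_i^*$ is $O(\alpha_{R_{i-1}}(f))$, and $e_j(u_k,R)\lesssim\alpha_R(f)$. Consequently
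\begin{equation}\label{pointwise}
e_j(f,R)+\alpha_R(P_jf)\lesssim\alpha_R(f)+\sum_{Q\supset R}\omega_j(Q,R)\,\alpha_{\hat Q}(f).
\end{equation}
For a sequence $c=(c_m)$ put $\|c\|_X=\|(|Q|^{-1/2}\sum_{Q_m=Q}|c_m|)_Q\|$.

\begin{prop}\label{prop suff}
If $0<s<\min\{\sigma(p),\sigma_e(q)\}$, then $\{f_m\}$ is an unconditional basis in $\F$, and $\|f\|_{\F}\approx\|(\ip f{f_m})\|_X$.
\end{prop}
\begin{proof}
We have $s<n+1$ by Theorem \ref{values}(i), whose proof is independent of this section. Proposition \ref{prop positive} for the single kernel $\omega$, together with \eqref{pointwise} and \eqref{osc}, gives $\|(\sup_j\alpha_R(P_jf))_R\|\lesssim\|f\|_{\F}$. Since $\ip f{f_m}=\ip{D_{j(m)}f}{b_m}$, Lemmas \ref{lem molecules}(i) and \ref{lem systems}(i) yield
\begin{equation}\label{analysis}
\|(\ip f{f_m})\|_X\lesssim\|f\|_{\F}.
\end{equation}
For a finite sequence $c$, put $a_Q=\sum_m|c_m|\alpha_Q(b_m)$. Then $\|a\|\lesssim\|c\|_X$ by Lemma \ref{lem molecules}(ii). Applying \eqref{pointwise} to each $b_m$, we get
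\[
\alpha_R\Big(\sum c_mf_m\Big)\lesssim a_R+\sum_{Q\supset R}\omega(Q,R)a_{\hat Q},
\]
whence $\|\sum c_mf_m\|_{\F}\lesssim\|c\|_X$. So $\sum\ip f{f_m}f_m$ converges unconditionally. Its sum is $f$ for Schwartz functions, and hence for all $f$.
\end{proof}

\section{Construction of the Test Functions}\label{sec test}
A \emph{bump} on $Q$ is a smooth function supported in $Q^*$ with $|\phi^{(i)}|\le|Q|^{-i}$ for $i\le n+1$. Let $\omega_j^+(Q,R)$ equal $\omega_j(Q,R)$ if $R$ is $j$-full, and $0$ otherwise. We show that a fixed sequence of bumps detects every $\omega_j^+$. The first step rules out cancellation between contributions from the left and from the right.

\begin{lem}\label{lem sides}
Let the bounded open interval $W$ contain at least $n+1$ points of $\Delta_j$. Let $v^-,v^+$ have polynomial growth and be supported to the left and to the right of $W$, respectively. Then
\[
\|P_jv^\pm\|_{L^1(W)}\lesssim\|P_j(v^-+v^+)\|_{L^1(W)}.
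\]
\end{lem}
\begin{proof}
The first $n+1$ and the last $n+1$ B-splines on $W$ are distinct. For $h\in V_j$, let $h^-$ equal $h$ to the left of $W$, the first $n+1$ terms of its expansion on $W$, and $0$ to the right. Then $h^-\in V_j$, and $h^+=h-h^-$ vanishes to the left of $W$. By \eqref{stable} this splitting is bounded on $L^1(W)$ and on $L^\infty(W)$.

Let $g=P_j(v^-+v^+)$, $|\zeta|\le\one_W$ and $h=P_j\zeta$. By \eqref{kernel}, $h$ is $O(1)$ and decays exponentially. We have
\[
\ip{P_jv^+}\zeta=\ip{v^+}h=\ip{v^-+v^+}{h^+}=\ip g{h^+}=\ip{g^-}{h^+}+\ip{g^+}\zeta-\ip{g^+}{h^-}.
\]
The last three integrands vanish off $W$, so each term is $O(\|g\|_{L^1(W)})$.
\end{proof}

\begin{prop}\label{prop test}
For each $Q$ there are bumps $\phi_{Q,1},\phi_{Q,2},\dots$ on $Q$, each a polynomial of degree at most $n$ on $\frac32Q$, such that for all $j$ and all $R$ of depth at least $2$ in $Q$,
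\[
\omega_j^+(Q,R)\lesssim\sum_{i\ge1}i^{-2}e_j(\phi_{Q,i},R).
\]
\end{prop}
\begin{proof}
Rescale so that $|Q|=1$. Let $R$ be $j$-full, and let $g\in\cH_j(Q)$ with $\av_{Q^*}|g|\le1$. The knots cut the left and right components of $\frac52Q\setminus2Q$ into pieces. The function $\nu$ of Lemma \ref{lem decay} is constant on each piece, and takes each value at most twice per component. So there are a left piece $J_-$ and a right piece $J_+$, with values $\nu_\pm$, such that $|J_\pm|\gtrsim(1+\nu_\pm)^{-2}$. Thus
\begin{equation}\label{absorb}
\theta^{\nu_\pm}|J_\pm|^{-k}\le C_k\quad\text{for every }k.
\end{equation}
Let $W$ be the open interval spanned by $J_\pm$, and let $\pi_\pm$ be the polynomials representing $g$ on $J_\pm$. Extend $g|_W$ by $\pi_\pm$ to a spline $\tilde g\in V_j$. Let $\chi_+$ be a smooth step rising from $0$ to $1$ within $J_+$, and let $\chi_-$ fall from $1$ to $0$ within $J_-$. By Lemma \ref{lem decay}(i) and \eqref{absorb}, each derivative of $\pi_\pm$ and of $\pi_\pm\chi_\pm$ is $O(1)$ on $Q^*$.

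Let $h\in V_j$, with $h=\sum c_iN_i$ on $W$. In $\int_Wgh=\sum c_i\ip g{N_i}$ only the first and last $n+1$ terms survive. For the last ones, $|\ip g{N_i}|\lesssim\theta^{\nu_+}$, and $c_i$ depends only on the polynomial $h|_{J_+}$. Applying \eqref{stable} to that polynomial gives $|c_i|\lesssim|J_+|^{-n}\|h\|_{L^\infty(J_+)}$. The first terms are treated in the same way. Hence
\[
h\mapsto\ip{\tilde g-\pi_-\chi_--\pi_+\chi_+}h
\]
is a sum of two functionals of the polynomials $h|_{J_\pm}$, of norms $O(\theta^{\nu_\pm}|J_\pm|^{-n})$. It is represented by some $w\in C_c^\infty(J_-\cup J_+)$, each of whose derivatives is $O(1)$ by \eqref{absorb}. Therefore $\tilde g=P_j(w+\pi_-\chi_-+\pi_+\chi_+)$.

Fix $\chi\in C_c^\infty(\frac52Q)$ equal to $1$ on $2Q$, and write $1-\chi=\eta_-+\eta_+$ for its left and right parts. Then
\[
\tilde g=P_j(\pi_-\eta_-)+P_j(\pi_+\eta_+)+P_j\varrho,
\]
where $\varrho$ vanishes off $\frac52Q\setminus2Q$ and each of its derivatives is $O(1)$. On $R^*\subset\frac32Q$ we have $P_j((1-\chi)\pi)=\chi\pi-P_j(\chi\pi)$ for polynomials $\pi$ of degree at most $n$. So Lemma \ref{lem sides} gives
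\[
\av_{R^*}|g|\lesssim e_j(\chi\pi_-,R)+e_j(\chi\pi_+,R)+e_j(\varrho,R).
\]
Expand $\pi_\pm$ in monomials centred in $Q$. Expand $\varrho$ in a Fourier series on $Q^*$, and multiply by a fixed cutoff in $C_c^\infty(Q^*)$ which is $0$ on $\frac32Q$ and $1$ on $\frac52Q\setminus2Q$. The coefficients decay faster than any power, uniformly in $g$ and $j$. Normalizing the terms gives the bumps.
\end{proof}

\section{Lower Bounds for Positive Smoothness}\label{sec lower}
This section proves the converse of Proposition \ref{prop suff}.

\begin{thm}\label{thm nec}
If $s>0$ and $\{f_m\}$ is an unconditional basis in $\F$, then $s<\sigma(p)$ and $s<\sigma_e(q)$.
\end{thm}

Assume the hypothesis. Then $s<n+1$, since otherwise each $f_m$ would be $C^n$, hence a polynomial. Let $T_\eps$ be the multiplier $f_m\mapsto\eps_mf_m$. As $\ip{f_m}{b_m}=1$, we have $\ip f{f_m}=\EE\,\eps_m\ip{T_\eps f}{b_m}$. By Lemmas \ref{lem molecules}(i) and \ref{lem systems}(i), the estimate \eqref{analysis} therefore holds.

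\begin{lem}\label{lem single}
In either setting, \eqref{testing} holds for each $l$, almost every $Q$, and all functions $\tau(R)=\osc(P_j\phi,R)$, where $j\ge0$ and $\phi$ is a bump on $Q$.
\end{lem}
\begin{proof}
We first show that, uniformly in $Q$ and $\phi$,
\begin{equation}\label{local}
\sum_{Q_m\notin B_L(Q)}|\ip\phi{f_m}|^2=o(1)\,|Q|\qquad(L\to\infty).
\end{equation}
Put $y_m=|Q_m|^{-1/2}|\ip\phi{f_m}|$, and consider the $m$ with $|Q_m|=2^{-k}|Q|$. By (A), (B) and \eqref{kernel}, $y_m\lesssim\inf_{Q_m}MM\phi$, so $\sum y_m^{p'}|Q_m|\lesssim|Q|$. By \eqref{analysis}, $\sum y_m^p|Q_m|\lesssim2^{-ksp}|Q|$. H\"older's inequality gives $\sum|\ip\phi{f_m}|^2\lesssim2^{-ks}|Q|$, which disposes of large positive $k$. Next, $|f_m|\lesssim Mb_m$ implies
\[
|\ip\phi{f_m}|^2\lesssim2^k|Q|\,(1+\dist(Q^*,Q_m)/|Q_m|)^{-2}.
\]
This disposes of large negative $k$, and of distant $Q_m$ for each remaining $k$. So \eqref{local} holds.

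We now verify the hypothesis of Lemma \ref{lem stack}. Let $\cG$ be $L$-separated, with chosen indices $j_Q$ and bumps $\phi_Q$. Let $g_Q$ be the part of the expansion of $\phi_Q$ with $j(m)\le j_Q$ and $Q_m\in B_L(Q)$. These index sets are disjoint. Let $T_\eps$ multiply the set belonging to $Q$ by $\eps_Q$, and all other $f_m$ by $0$. For any signs $\delta_Q$,
\[
\sum_{\cG}\delta_Q|Q|^sg_Q=\EE\,T_\eps\sum_{\cG}\eps_Q\delta_Q|Q|^s\phi_Q.
\]
By Lemma \ref{lem molecules}(ii), this function has $\F$ norm $\lesssim\|(\sum_{\cG}\one_Q)^{1/q}\|_p$. The mean over $\delta$ of its oscillation at $R$ is at least $|Q|^s\osc(g_Q,R)$. So \eqref{osc} gives the required bound with $g_Q$ in place of $P_{j_Q}\phi_Q$. By \eqref{local}, this replacement changes the oscillations up to depth $l$ by $o(1)2^{l/2}$, which is harmless for $L$ large in terms of $l$.
\end{proof}

We say that $Q$ carries a \emph{$(\mu,l)$-cluster} if, for some $j$ and some $R\in\cD_l(Q)$, the set $\Delta_j\cap Q^*$ has at least $\mu$ points and lies in $R^*$.

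\begin{lem}\label{lem cluster}
Let $1\le\mu\le n+1$ and $s\ge n+1-\mu+1/r$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item For some $l\ge2$, almost every $Q$ carries no $(\mu,l)$-cluster.
\item There is $A$ such that the following holds for almost every $R$ and all $j$. If $R^*$ contains at least $\mu$ points of $\Delta_j$, then $AR$ contains $2n+2$ points of $\Delta_j$ with mutual distances at least $|R|$.
\end{enumerate}
\end{lem}
\begin{proof}
First, (i) implies (ii). Let $R_i$ be the ancestor of $R$ of length $2^{il}|R|$, for $i\le4n+3$. For almost every $R$ none of them carries a cluster, so each $R_{i+1}^*\setminus R_i^*$ contains a knot. Take one such knot for each even $i$. If these ancestors do not all belong to $\cD$, take consecutive integers instead.

We prove (i) by downward induction on $\mu$. The constants below do not depend on $l$. Let $Q$ carry a cluster, given by $j$ and $R$, and let $Q'\supset Q$ be the largest interval in $\cD$ with $\Delta_j\cap Q'^*\subset R^*$. Since $\ZZ\subset\Delta_j$, we have $|Q'|<1$, and the triple of its parent contains a further knot. Rescale so that $|Q'|=1$. Choose knots $t_1,\dots,t_\mu\in R^*$, and knots $t_{\mu+1},\dots,t_{n+2}\notin Q'^*$ at distance $O(1)$ from $Q'$. If $\mu=n+1$, the further knot suffices. If $\mu\le n$, the choice is possible for almost every $Q'$, by (ii) for $\mu+1$ applied to the parent.

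For $u\in V_j$, let $u_\pm$ be the polynomials representing $u$ on the two components of $Q'^*\setminus R^*$. Fix $z\in R$ and put $\ell(u)=(u_+-u_-)^{(n+1-\mu)}(z)$. Then $\ell(u)=\ip u\phi$, where $\phi$ is a bounded multiple of a bump on $Q'$. The divided difference $h(x)=[t_1,\dots,t_{n+2}](\cdot-x)_+^n$ is a B-spline divided by the length of its support. So $h\in V_j$ and $\|h\|_2\lesssim1$. With $w(y)=\prod_{i>\mu}(y-t_i)$,
\[
|\ell(h)|=\frac{n!}{(\mu-1)!}\Big|[t_1,\dots,t_\mu]\frac{(\cdot-z)^{\mu-1}}{w}\Big|=\frac{n!}{(\mu-1)!\,|w(z)|}+O(2^{-l})\gtrsim1
\]
for large $l$. Hence $u=P_j\phi$ satisfies $\ell(u)=\|P_j\phi\|_2^2\ge|\ell(h)|^2/\|h\|_2^2\gtrsim1$.

Let $R\subset S\in\cD_k(Q')$ with $k<l$. Both components of $S^*\setminus R^*$ have length at least $|S|/2$. By the equivalence of norms on polynomials,
\[
\osc(u,S)\gtrsim\|u_+-u_-\|_{L^\infty(S^*)}\gtrsim2^{-k(n+1-\mu)}.
\]
Since $s\ge n+1-\mu+1/r$, the sum in \eqref{testing} for $Q'$ is $\gtrsim l$. For large $l$, Lemma \ref{lem single} now confines $Q'$ to an exceptional family $\cS$. This proves (i) in the first setting, where $\cS$ is empty.

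In the second setting, let $\mathcal T(Q_0)$ consist of the $Q\subset Q_0$ such that $\emptyset\ne\Delta_j\cap Q_0^*\subset Q^*$ for some $j$. All these $Q^*$ contain a fixed earliest knot of $Q_0^*$, so the intervals of $\mathcal T(Q_0)$ have total length at most $6|Q_0|$. An interval $Q\subset Q_0$ carrying a cluster belongs to $\mathcal T(Q')$ with $Q'\in\cS$, and also to $\mathcal T(Q_0)$ if $Q'\supset Q_0$. Such intervals thus have total length at most $6|Q_0|+6\sum_{Q'\in\cS,\,Q'\subset Q_0}|Q'|\lesssim|Q_0|$.
\end{proof}

Put $\omega^+=\sup_j\omega_j^+$. Let $\omega^-(Q,R)$ be the supremum of $\omega_j(Q,R)$ over the $j$ for which $Q$ is not $j$-full, or $0$ if there are none. The kernels $\omega_j^+$ and $\omega^\pm$ satisfy \eqref{submult}. As long as $Q$ is not $j$-full, the spaces $\cH_j(Q)$ increase with $j$. So $\omega^-(Q,\cdot)$ is either zero or a single $\omega_j(Q,\cdot)$. Splitting the chain from $Q$ to $R$ at its last $j$-full member gives
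\begin{equation}\label{combine}
[\omega_j]_{Q,l}\lesssim[\omega^-]_{Q,l}+[\omega_j^+]_{Q,l}+\sum_{k<l}[\omega_j^+]_{Q,k}\max_{Q'\in\cD_{k+1}(Q)}[\omega^-]_{Q',l-k-1}.
\end{equation}
The same inequality holds with $\omega,\omega^+$ in place of $\omega_j,\omega_j^+$.

\begin{prop}\label{prop single}
The family $\{\omega_j\}$, and hence the kernel $\omega^-$, decays in both settings.
\end{prop}
\begin{proof}
If $s<1/r$, use Lemma \ref{lem decay}(ii). Otherwise let $\mu\le n+1$ be the least positive integer with $s\ge n+1-\mu+1/r$, and take $l$ from Lemma \ref{lem cluster}(i). For almost every $Q$, no subinterval of depth at most $(n+1)l$ carries a $(\mu,l)$-cluster. If such a $Q$ is not $j$-full, then $R^*$ has fewer than $\mu$ knots for each $R\in\cD_{(n+1)l}(Q)$. Indeed, otherwise each of the $n+1$ steps from $R$ up to $Q$ would add a knot. Lemma \ref{lem decay}(iii) gives $[\omega^-]_{Q,k}\lesssim2^{-k(n+2-\mu+1/r)}$. This exponent exceeds $s$, so $\omega^-$ decays.

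Next apply Lemma \ref{lem cluster}(ii) with $n+1$ knots. Fix $k_0$ so that the ancestor $S$ of $R$ of length $2^{k_0}|R|$ satisfies $S^*\supset AR$. If $R$ is $j$-full and not exceptional, the $2n+2$ separated knots carry $n+1$ B-splines $h_i\in V_j$ with compact support in $S^*$. A polynomial $\pi$ of degree at most $n$ orthogonal to all of them is zero. Indeed, its $(n+1)$-fold primitive has degree at most $2n+1$ and agrees at these knots with a polynomial of degree at most $n$. By compactness of the rescaled configurations, $\|\pi\|_{L^1(S^*)}\lesssim\max_i|\ip\pi{h_i}|$ for all $\pi$. Taking for $\pi$ a best approximation, we get
\[
\av_{S^*}|g|\lesssim\osc(g,S),\qquad g\in\cH_j(S).
\]
If $S$ has depth at least $2$ in $Q$, this applies to $g=\phi_{Q,i}-P_j\phi_{Q,i}$. Proposition \ref{prop test} then gives
\[
\omega_j^+(Q,R)\lesssim\sum_ii^{-2}\osc(P_j\phi_{Q,i},S).
\]
The depths below $k_0+2$ contribute $O(1)$ to \eqref{testing}. So $\{\omega_j^+\}$ decays by Lemmas \ref{lem single} and \ref{lem improve}, and \eqref{combine} finishes the proof.
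\end{proof}

\begin{proof}[Proof of Theorem \ref{thm nec}]
It remains to bring the supremum over $j$ inside the brackets. For $f\in L^2\cap\F$, let $\mathcal Mf(R)$ be the supremum of $e_j(f,R)$ over the $j$ for which $R$ is $j$-full. For such $j$ write $f-P_jf=\sum_{j(m)>j}c_mf_m$, with $c_m=\ip f{f_m}$. In each term, $R$ is both $(j(m)-1)$-full and $j(m)$-full. So by (A),
\[
\av_{R^*}|f_m|\le e_{j(m)-1}(b_m,R)+e_{j(m)}(b_m,R).
\]
By \eqref{pointwise},
\[
\mathcal Mf(R)\lesssim\sum_m|c_m|\alpha_R(b_m)+\sum_{Q\supset R}\sum_j\omega_j(Q,R)\sum_{j(m)\in\{j,j+1\}}|c_m|\alpha_{\hat Q}(b_m).
\]
Propositions \ref{prop single} and \ref{prop positive}, Lemma \ref{lem molecules}(ii) and \eqref{analysis} now give $\|\mathcal Mf\|\lesssim\|f\|_{\F}$.

Let $\cG$ be a finite family, and let $R$ have depth at least $2$ in $Q\in\cG$. Since $f\mapsto\mathcal Mf(R)$ is a seminorm, Proposition \ref{prop test} yields
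\[
|Q|^s\omega^+(Q,R)\lesssim\sum_ii^{-2}\,\EE\,\mathcal M\Big(\sum_{Q'\in\cG}\eps_{Q'}|Q'|^s\phi_{Q',i}\Big)(R).
\]
At depths $0$ and $1$ we use $\omega^+\lesssim1$. With Lemma \ref{lem molecules}(ii), this verifies the hypothesis of Lemma \ref{lem stack} for $\mathcal C_Q=\{\omega^+(Q,\cdot)\}$. By Lemma \ref{lem improve}, $\omega^+$ decays in both settings. By \eqref{combine}, so does $\omega$.
\end{proof}

\section{The Case of Zero Smoothness}\label{sec zero}
If $\sigma(1)>0$, all our exponents are positive. The system is then an unconditional basis in $F^{\pm\eps}_{p,q}$ for small $\eps$, and in $F^0_{p,q}$ by complex interpolation and density.

Next let $q=2$, so that $F^0_{p,2}=L^p$. Passenbrunner \cite{Pa} proved that orthonormal spline systems on an interval are unconditional in $L^p$, and the constant in his proof depends only on $n$ and $p$. Insert the knots of each $\Delta_j\cap W$ one at a time and let $W\uparrow\RR$. This gives $\|\sum\eps_jD_jf\|_p\lesssim\|f\|_p$. Now $\ip f{f_m}=\EE\,\eps_{j(m)}\ip{\sum_j\eps_jD_jf}{b_m}$, so the square function estimate for smooth molecules \cite{FJ} implies
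\[
\Big\|\Big(\sum_m|\ip f{f_m}|^2|Q_m|^{-1}\one_{Q_m}\Big)^{1/2}\Big\|_p\lesssim\|f\|_p.
\]
Hence $\sum_m|\ip f{f_m}\ip g{f_m}|\lesssim\|f\|_p\|g\|_{p'}$ for all $1<p<\infty$. The expansion of a Schwartz function converges in $L^2$, and therefore in each $L^p$. So the system is an unconditional basis of $L^p$.

It remains to prove failure when $\sigma(1)=0$ and $q\ne2$. In this case the knots sweep across an interval from one side to the other.

\begin{lem}\label{lem sweep}
Suppose $\sigma(1)=0$. Let $0<\eps<1$ and $0\le x_1<\dots<x_K\le1$. There are $j_1\le\dots\le j_K$ and a coordinate $\pm(x-y)/\rho$, with $\rho\le1$ a power of $2$, in which the following holds for each $i$. Every point of $[-1,x_i]$ is within $\eps$ of $\Delta_{j_i}$, and $\Delta_{j_i}$ does not meet $(x_i+\eps,x_i+1/\eps)$.
\end{lem}
\begin{proof}
By \eqref{submult2}, for every $l$ there is $Q$ with $[\omega]_{Q,l,1}\ge1/2$. So a fixed proportion of the $R\in\cD_l(Q)$ have $\omega(Q,R)>1/4$. By Lemma \ref{lem decay}(ii), for each of them some $\Delta_{j(R)}$ has a knot in $R^*$ and at most $C_0$ knots of $Q^*$ on one side of $R^*$. By symmetry, suppose that this is the right side for at least half of them, and mark those.

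Fix $k$ and put $\delta=2^{-k}$. For large $l$ there is a dyadic $W\subset Q$ such that each member of $\cD_k(W)$ contains a marked interval. Otherwise their proportion would be at most $(1-\delta)^{\lfloor l/k\rfloor}$. Rescale so that $W=[0,1)$. For $x\in[1/4,3/4]$, let $j(x)$ be the largest $j(R)$ over the marked $R\subset[0,x]$. It is nondecreasing in $x$. Every point of $[0,x]$ is within $3\delta$ of $\Delta_{j(x)}$, and this set has at most $C_0$ points in $(x+\delta,1)$.

Call a power of two $\rho\in[3\delta/\eps,\eps/4]$ bad for $x$ if $\Delta_{j(x)}$ meets $(x+\eps\rho,x+\rho/\eps)$. There are $k-O_\eps(1)$ values of $\rho$, and $O_\eps(1)$ of them are bad for a given $x$. For large $k$, some $\rho$ is thus bad only on a set of measure less than $1/(4K)$. Choose $y\in[1/4,1/2]$ so that no $y+\rho x_i$ lies in that set, and put $j_i=j(y+\rho x_i)$.
\end{proof}

Suppose now that $\sigma(1)=0$ and that the system is an unconditional basis in $F^0_{p,q}$ with $q\ne2$. By duality we may assume $q>2$. Fix a nonzero $v\in C_c^\infty(0,1)$ of mean zero, and let
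\[
u=\sum_{k=1}^N\pm\sum_{0\le i<2^k}v(2^k\cdot-i).
\]
For large $N$, Khinchine's inequality provides signs with $\int|uv|\gtrsim N^{1/2}$. Transplanted to the coordinate of Lemma \ref{lem sweep}, $u$ has $F^0_{p,q}$ norm $O(\rho^{1/p}N^{1/q})$ and $v$ has $F^0_{p',q'}$ norm $O(\rho^{1/p'})$, by the smooth atomic estimate \cite{FJ}. In that coordinate, unconditionality gives
\[
\sum_i|\ip{(P_{j_{i+1}}-P_{j_i})u}v|\lesssim N^{1/q}.
\]
As $\eps\to0$, the $L^2$ distance from $u\one_{(0,x_i)}$ to $V_{j_i}\cap L^2$ tends to zero. Also $\|h\|_{L^2(x_i+\eps,1)}\lesssim\eps^{1/2}\|h\|_2$ for $h\in V_{j_i}$, because $h$ is a polynomial on $(x_i+\eps,x_i+1/\eps)$. Hence $P_{j_i}u\to u\one_{(0,x_i)}$ in $L^2$, and
\[
\sum_i\Big|\int_{x_i}^{x_{i+1}}uv\Big|\lesssim N^{1/q}
\]
for every partition of $[0,1]$. Thus $N^{1/2}\lesssim N^{1/q}$, a contradiction. Theorem \ref{main} is proved.

\section{Computation of the Exponents}\label{sec values}
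We begin with a lower bound. Suppose that $R\subset Q$ is $j$-full and contains an endpoint of a gap $I$ of $\Delta_j$ with $|I|\ge2|Q|$. Then
\begin{equation}\label{third}
\omega_j(Q,R)\ge1/3.
\end{equation}
Indeed, $I\cap Q^*$ is an extreme piece of $Q^*$. So the spline $g$ of least $L^2(Q^*)$ norm which equals $1$ on that piece belongs to $\cH_j(Q)$. Comparison with the constant $1$ gives $\av_{Q^*}|g|\le1$, whereas $\av_{R^*}|g|\ge1/3$.

\begin{proof}[Proof of Theorem \ref{values}]
(i) For a gap $I$ of $\Delta_j$ with right endpoint $z$, let $Q_I\ni z$ be dyadic with $|I|/4<|Q_I|\le|I|/2$. For fixed $j$, the $Q_I$ with $I\subset[0,1]$ are distinct and have total length at least $1/4$. Their lengths tend to zero as $j\to\infty$, so the family of all $Q_I$ is not Carleson. Let $z\in R\in\cD_l(Q_I)$. If $R$ is $j$-full, \eqref{third} gives $[\omega]_{Q_I,l,r}\gtrsim2^{-l/r}$. If not, then $(x-z)_+^n\in\cH_j(R)$, and so $[\omega]_{R,l,r}\gtrsim2^{-l(n+1/r)}$. Therefore $\esssup_Q[\omega]_{Q,l,r}\gtrsim2^{-l(n+1/r)}$, and $\sigma_e(r)\le n+1/r$.

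Now assume the grading condition with $\gamma=\theta^{-1/(n+1)}$. Rescale so that $|Q|=1$, and let $g\in\cH_j(Q)$ with $\av_{Q^*}|g|\le1$. Let $h(x)$ be the minimum of $1$ and the length of the gap at $x$. For $x\in\frac52Q$, a run of $\nu(x)+1$ gaps reaches the boundary of $Q^*$, so $h(x)\gamma^{\nu(x)}\gtrsim1$. Lemma \ref{lem decay}(i) gives $|g|\lesssim h^{n+1}$ on $\frac52Q$, and Markov's inequality gives $|g^{(n)}|\lesssim h$ on $2Q$. For $R\in\cD_l(Q)$, $l\ge1$, it follows that
\[
\omega_j(Q,R)\lesssim2^{-ln}\sup_{R^*}h.
\]
If $R$ is not $j$-full, this is Taylor's formula. If it is $j$-full and $n\ge1$, then $R^*$ contains a whole gap, so $h\lesssim2^{-l}$ on $R^*$. The case $n=0$ is immediate.

Only those $R^*$ which contain a knot matter. By nesting and the grading condition, the endpoints of all gaps of length at least $2^{-k}$, for all $j$ together, are $c2^{-k}$-separated. So for $k\le l$ they lie in $O(2^k)$ of the $R^*$. Summing over $k$ gives $\sum_R\omega(Q,R)\lesssim l2^{-ln}$, whence $[\omega]_{Q,l,r}\lesssim l2^{-l(n+1/r)}$.

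(iii) Consider the endpoints in $Q$ of gaps of length at least $2|Q|$. Call $R\subset Q$ rich if it contains at least $n+1$ of them. Choose $n+1$ such points with their gaps, and take the latest of the corresponding times $j$. Then $R$ is $j$-full and \eqref{third} applies. Assign each interval counted by $Z(Q,l)$ to the smallest rich interval containing it. At most $n$ remain unassigned, and each rich interval receives at most $2n+1$. Thus
\[
Z(Q,l)\lesssim1+\sum_{k\le l}2^k[\omega]_{Q,k,r}^r,
\]
and consequently
\begin{equation}\label{dimension}
d\le\max\{0,1-r\sigma(r)\},\qquad d_e\le\max\{0,1-r\sigma_e(r)\}.
\end{equation}
It remains to see that $\sigma(r)=0$ forces $d=1$. In that case $\sigma(1)=0$, and we apply Lemma \ref{lem sweep} with $x_i=i/K$ and $\eps=1/K$. Each $x_i$ is within $1/K$ of an endpoint of a gap of length at least $K-1$. Given $l$, for large $K$ we obtain a dyadic $Q$ of length $\rho/2$ with $Z(Q,l)=2^l$.

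(ii) Let $n=0$. By (i) and \eqref{dimension}, $\sigma(r)\le(1-d)/r$ and $\sigma_e(r)\le(1-d_e)/r$. Members of $\cH_j(Q)$ vanish off the two extreme pieces of $Q^*$. So if $R$ has depth $l\ge2$ and $\omega(Q,R)\ne0$, then $R^*$ contains an endpoint of a gap of length at least $|Q|/2$. Hence $2^l[\omega]_{Q,l,r}^r\lesssim\sum_{Q'}Z(Q',l-2)$, summed over the dyadic $Q'$ of length $|Q|/4$ that meet $Q^*$. This gives the reverse inequalities.
\end{proof}

\subsection*{Two examples}
For each $k\ge1$, let the first knots inserted in $(k,k+1)$ be the points $k+\sum_{i=1}^k\delta_i4^{-i}$, $\delta_i\in\{0,1\}$, taken one at a time from left to right. Let every other new knot bisect a gap. An interval $Q$ contains at most one bisection point which is an endpoint of a gap of length at least $2|Q|$. Hence $Z(Q,l)\lesssim2^{l/2}$, and this order is attained by $Q=[k,k+\frac14)$ for large $k$. Moreover $Z(Q,l)\le2$ unless $Q$ meets one of the finite Cantor sets, and those $Q$ form a Carleson family. So $d=1/2$ and $d_e=0$. For $n=0$ this gives the range announced in the introduction.

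If instead the first knots in $(k,k+1)$ are the points $k+i2^{-k}$, again from left to right, then $d=1$. For every degree, the resulting system is an unconditional basis in $\F$, $1<p,q<\infty$, only when this space is $L^p$.

\end{document}
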